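\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ti}{\widetilde}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}

\begin{document}

\title[Solvability of the half-inverse problem]%
{A short proof of the solvability criterion for half-inverse
Sturm--Liouville problems with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hryniv and Mykytyuk determined when a Sturm--Liouville operator with potential
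in $W_2^{-1}(0,1)$ can have a prescribed spectrum and a prescribed half of the
potential, and showed that such an operator is unique. We give a short
self-contained proof of their theorem. One Gronwall estimate replaces the
theory of transformation operators for singular potentials and the
factorization results on which the original proof depends.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $T$ be the operator generated in $L_2(0,1)$ by the expression
\[
    -\frac{d^2}{dx^2}+q
\]
with a real potential $q$ and separated boundary conditions. In the
half-inverse spectral problem one is given the spectrum of $T$, the boundary
condition at $x=0$, and the potential on $(0,\tfrac12)$, and has to find the
remaining data. For which input does a solution exist? For potentials in
$W_2^{-1}(0,1)$ this was answered by Hryniv and
Mykytyuk~\cite[Theorem~2.1]{HM}. The purpose of this note is to prove their
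theorem, in full generality, by a shorter and more elementary argument.

Uniqueness for integrable potentials goes back to Hochstadt and
Lieberman~\cite{HL}; see Hald~\cite{Ha} and Gesztesy and Simon~\cite{GS} for
extensions. Sakhnovich~\cite{Sakh} obtained existence for data close to the
unperturbed ones. After~\cite{HM}, a reconstruction method based on
interpolation of entire functions was developed by Martinyuk and
Pivovarchik~\cite{MP} and by Buterin~\cite{Bu}. Singular potentials with more
general boundary conditions were studied by Chitorkin and Bondarenko~\cite{CB}.
As Bondarenko~\cite[Section~4]{Bo2} points out, the known existence theorems are
either local or rely on a reduction to a complete inverse problem. For singular
potentials, solutions of the complete problem can be found in~\cite{HMinv} and,
by the method of spectral mappings, in~\cite{Bo1}.

The proof in~\cite{HM} imports its hardest part from earlier papers. It uses
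the transformation operators for singular potentials constructed
in~\cite{HMtr}. It also uses the theorem that a primitive $\si$ of $q$
corresponds homeomorphically to a function $\phi$ for which a certain Fredholm
operator is factorizable. Further inputs are the factorization theory of
Gohberg and Krein, asymptotics of eigenvalues and norming constants, and a
theorem on Riesz bases. We assume none of these results.

Our argument runs as follows. The Gelfand--Levitan--Marchenko (GLM) equation
gives an explicit map $S\colon\phi\mapsto\si$. A one-line identity and
Gronwall's inequality bound $\phi-\ti\phi$ by $S\phi-S\ti\phi$ on initial
subintervals. Thus $S$ is injective, and to invert it we need only exhibit
\emph{some} preimage of each $\si$, which is a direct problem. For smooth $\si$
a preimage is read off from the wave equation. The same bound, with an a priori
estimate from Plancherel's theorem, then gives preimages of all $\si\in L_2$,
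and the transformation operators appear as a by-product. There is no need to
differentiate the GLM equation in order to show that its solution is a
transformation kernel. Used on half of the interval, the bound also matches the
given half of $\si$ with the first half of $\phi$.

Several ingredients are borrowed. The formula for $S$ occurs, for Dirichlet
conditions, in~\cite[Section~5]{HMinv}, where smooth approximations of $\phi$,
rather than of $\si$, are combined with the classical inverse theory and
with~\cite{HMtr}. The Goursat problem for a smooth potential is
classical~\cite[Ch.~1]{Ma}, and Ramm~\cite{Ra} uses a Volterra equation to
recover the kernel of the GLM equation from its solution. The view of
one-dimensional inverse problems as nonlinear Volterra equations is due to
Blagoveshchenskii~\cite{Bl} and Symes~\cite{Sy}. The local correspondence
between $\phi$ and a regular potential goes back to Krein; see~\cite{La}. The
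final passage from orthogonality to the boundary condition and the estimate of
the norming constants follow~\cite{HM,HMinv}. What we contribute is the short
route to the bijectivity of $S$ described above.

Section~\ref{sec:form} contains the definitions and the statement. The map $S$
and the transformation operators are treated in Section~\ref{sec:transf}, and
the theorem is proved in Section~\ref{sec:main}.

\section{Formulation of the main result}\label{sec:form}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of
$L_2(0,1)$, and $\|\cdot\|_a$ for the norm of $L_2(0,a)$. The real-valued
functions in $L_2(0,a)$ form the space $\Re L_2(0,a)$.

For $\si\in\Re L_2(0,1)$ put $y^{[1]}:=y'-\si y$ and
$\ell_\si(y):=-(y^{[1]})'-\si y'$; this is the meaning of $-y''+qy$ for
$q=\si'$. Given $h\in\bR$, the operator $T_{\si,h}$ acts by $\ell_\si$ on those
$y$ for which $y$ and $y^{[1]}$ are absolutely continuous,
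$\ell_\si(y)\in L_2(0,1)$, and
\[
    y^{[1]}(0)=0,\qquad y^{[1]}(1)=hy(1).
\]
By Savchuk and Shkalikov~\cite{SS,SS1}, $T_{\si,h}$ is selfadjoint and has
discrete spectrum. This is the only result on singular Sturm--Liouville
operators that we quote.

Let $y_\si(\cdot,\la)$ solve $\ell_\si(y)=\la^2y$ with $y(0)=1$, $y^{[1]}(0)=0$.
Equivalently, $y$ and $z:=y^{[1]}$ satisfy
\begin{equation}\label{eq:sys}
    y'=\si y+z,\qquad z'=-(\si^2+\la^2)y-\si z,\qquad y(0)=1,\quad z(0)=0.
\end{equation}
The coefficients of this linear system depend continuously in $L_1$ on
$\si\in L_2$. Hence the solution exists and is unique, and $y_\si(x,\la)$ is
continuous in $\si$. Every eigenfunction of $T_{\si,h}$ is a multiple of some
$y_\si(\cdot,\la)$.

Let $\fL$ consist of all sequences $\La=(\la_n)_{n\ge0}$ such that
$0\le\la_0<\la_1<\cdots$ and $\mu_n:=\la_n-\pi n$ form an $\ell_2$-sequence.
(In the definition in~\cite{HM} $\la_0$ is positive; we do not need this.) Call
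$\al=(\al_n)_{n\ge0}$ \emph{admissible} if all $\al_n>0$ and
$(\al_n-1)\in\ell_2$. For $\La\in\fL$ and admissible $\al$ put
\begin{equation}\label{eq:psi}
    \psi_\al(x):=\tfrac12+\sum_{n=0}^\infty
        \bigl[\al_n\cos\la_nx-\cos\pi nx\bigr].
\end{equation}
The series converges in $L_2(0,2)$ by Lemma~\ref{lem:cos}. The restrictions of
all these functions $\psi_\al$ to $(0,1)$ make up the set $\Pi_\La$.

Finally, let $\si_0\in\Re L_2(0,\tfrac12)$. For $x\in(0,\tfrac12)$ define
$l_0(x,\cdot)\in L_2(0,x)$ by
\begin{equation}\label{eq:l0}
    \cos\la x=y_{\si_0}(x,\la)+\int_0^x l_0(x,t)\,y_{\si_0}(t,\la)\,dt,
    \qquad \la\in\bC,
\end{equation}
and put
\begin{equation}\label{eq:phi0}
    \phi_0(2x):=-\tfrac12\si_0(x)+\int_0^x l_0^2(x,t)\,dt,
    \qquad x\in(0,\tfrac12).
\end{equation}
Corollary~\ref{cor:half} shows that $l_0$ exists and is unique and that
$\phi_0\in\Re L_2(0,1)$.

A \emph{solution of the half-inverse problem} with data $\{\si_0,\La\}$ is a
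pair $(\si,h)\in\Re L_2(0,1)\times\bR$ such that $\si=\si_0$ on $(0,\tfrac12)$
and the spectrum of $T_{\si,h}$ is $\{\la_n^2\}_{n\ge0}$.

\begin{theorem}[Hryniv and Mykytyuk]\label{thm:main}
Let $\La\in\fL$ and $\si_0\in\Re L_2(0,\tfrac12)$.
\begin{itemize}
\item[(i)] The half-inverse problem with data $\{\si_0,\La\}$ has a solution
if and only if $\phi_0\in\Pi_\La$.
\item[(ii)] In that case the solution $(\si,h)$ is unique.
\end{itemize}
\end{theorem}

\section{Transformation operators}\label{sec:transf}

Extend $\phi\in\Re L_2(0,2)$ to an even function, and let $F=F_\phi$ be the
selfadjoint operator in $L_2(0,1)$ with kernel
\[
    f(x,t):=\phi(x+t)+\phi(x-t).
\]
We regard $L_2(0,x)$ as a subspace of $L_2(0,1)$, with orthogonal projection
$P_x$, and put $f_x:=P_xf(x,\cdot)$ and $F_x:=P_xFP_x$. Such subscripts never
denote derivatives. Clearly $\|f_x\|\le\sqrt2\,\|\phi\|_{2x}$, and the squared
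Hilbert--Schmidt norm of $F_x$ is $2\int_0^x\|f_s\|^2ds$. Therefore
\begin{equation}\label{eq:fbound}
    \|f_x\|\le2\|\phi\|_{2x},\qquad \|F_x\|\le2\|\phi\|_{2x},\qquad x\in[0,1].
\end{equation}
Both $f_x$ and $F_x$ are norm continuous in $x$. Let $\Phi$ be the set of those
$\phi$ for which $I+F_\phi$ is uniformly positive.

By a \emph{triangular kernel} we mean a real kernel $k$ on the unit square such
that $k_x:=k(x,\cdot)$ lies in $L_2(0,x)$ and is norm continuous in
$x\in[0,1]$. Put $m(k):=\max_x\|k_x\|$. The operator
$(Ku)(x):=\int_0^xk(x,t)u(t)\,dt$ is a Hilbert--Schmidt Volterra operator with
$\|K\|\le m(k)$. In particular $I+K$ is invertible, and the Neumann series shows
that $(I+K^*)^{-1}$, like $K^*$, preserves each $L_2(0,x)$. The GLM equation is
\begin{equation}\label{eq:GLM}
    k_x+f_x+F_xk_x=0,\qquad x\in[0,1].
\end{equation}

\begin{lemma}\label{lem:GLM}
Equation~\eqref{eq:GLM} is satisfied by a triangular kernel $k$ if and only if
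$\phi\in\Phi$. This kernel is unique, and
\begin{equation}\label{eq:fact}
    (I+K)(I+F)(I+K^*)=I,\qquad I+F\ge(1+m(k))^{-2}I.
\end{equation}
\end{lemma}

\begin{proof}
If $\phi\in\Phi$, then every $I+F_x$ is uniformly positive, and
$k_x=-(I+F_x)^{-1}f_x$ is the only solution; it is a triangular kernel.

Conversely, \eqref{eq:GLM} says that the kernel of $U:=K+F+KF$ vanishes for
$t<x$. So does the kernel of $U+K^*+UK^*=(I+K)(I+F)(I+K^*)-I$. This operator is
selfadjoint and is therefore zero. It follows that
\begin{equation}\label{eq:form}
    ((I+F)u,u)=\|(I+K^*)^{-1}u\|^2\ge(1+m(k))^{-2}\|u\|^2. \qedhere
\end{equation}
\end{proof}

Define $S\colon\Phi\to\Re L_2(0,1)$ by
\begin{equation}\label{eq:S}
    (S\phi)(x):=-2\phi(2x)-2(k_x,f_x),
\end{equation}
where $k$ solves~\eqref{eq:GLM}. The next estimate is the key to the proof.

\begin{lemma}\label{lem:key}
Let $\phi,\ti\phi\in\Phi$, and let the corresponding kernels satisfy
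$m(k)\le M$ and $m(\ti k)\le M$. Then, with $C$ depending only on $M$,
\[
    C^{-1}\|\phi-\ti\phi\|_{2a}\le\|S\phi-S\ti\phi\|_a
        \le C\|\phi-\ti\phi\|_{2a},\qquad a\in(0,1].
\]
\end{lemma}

\begin{proof}
The two GLM equations give
$((F_x-\ti F_x)k_x,\ti k_x)=(k_x,\ti f_x)-(f_x,\ti k_x)$, whence
\[
    (k_x,f_x)-(\ti k_x,\ti f_x)
      =(k_x+\ti k_x,f_x-\ti f_x)+((F_x-\ti F_x)k_x,\ti k_x).
\]
Put $\theta:=\phi-\ti\phi$, $\tau:=S\phi-S\ti\phi$, and $b:=4M+2M^2$. Applying
\eqref{eq:fbound} to $\theta$, we get
\[
    \bigl|\theta(2x)+\tfrac12\tau(x)\bigr|\le b\|\theta\|_{2x}
    \qquad\text{for a.e. }x\in(0,1).
\]
This yields the upper bound at once. It also yields
\[
    \|\theta\|_{2a}^2=2\int_0^a\theta^2(2x)\,dx
      \le\|\tau\|_a^2+4b^2\int_0^a\|\theta\|_{2x}^2\,dx,
\]
so $\|\theta\|_{2a}\le e^{2b^2}\|\tau\|_a$ by Gronwall's inequality.
\end{proof}

\begin{theorem}\label{thm:S}
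The map $S$ is a bijection of $\Phi$ onto $\Re L_2(0,1)$. If $\si=S\phi$ and $k$
solves~\eqref{eq:GLM}, then
\begin{equation}\label{eq:tr}
    y_\si(x,\la)=\cos\la x+\int_0^xk(x,t)\cos\la t\,dt,
    \qquad x\in[0,1],\quad\la\in\bC.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:key}, $S$ is injective. It thus suffices to find, for each
$\si\in\Re L_2(0,1)$, one $\phi\in\Phi$ for which $S\phi=\si$ and \eqref{eq:tr}
holds.

\emph{Step 1: smooth $\si$.} Let $\si\in C_0^\infty(0,1)$ be real. Extend it by
zero and put $q:=\si'$. Successive approximations give a unique continuous
solution of
\[
    g(u,v)=\tfrac12\si(u)+\tfrac12\si(v)
        +\int_0^u\!\!\int_0^v q(\xi+\eta)\,g(\xi,\eta)\,d\eta\,d\xi,
    \qquad u,v\ge0.
\]
It is real and symmetric, and differentiating the equation shows that it is
smooth. Hence $k(x,t):=g(\frac{x+t}2,\frac{x-t}2)$, $0\le t\le x$, vanishes for
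small $x$ and satisfies
\[
    \pa_x^2k-\pa_t^2k=q(x)k,\qquad k(x,x)=\tfrac12\si(x),\qquad \pa_tk(x,0)=0.
\]
Let $K$ be the Volterra operator with this kernel, acting for the moment on
functions on $[0,2]$ or its initial subintervals. Two integrations by parts give
\begin{equation}\label{eq:inter}
    \Bigl(\frac{d^2}{dx^2}-q\Bigr)(I+K)w=(I+K)w''
    \qquad\text{if }w\in C^2,\ w'(0)=0.
\end{equation}
Since $(I+K)w=w$ near $0$, the choice $w(x)=\cos\la x$ proves~\eqref{eq:tr}.

Now define $\phi$ on $[0,2]$ by the linear Volterra equation
\[
    2(I+K)\phi=-k(\cdot,0).
\]
Then $\phi$ is real, smooth, and zero near $0$, so its even extension is smooth.
On the triangle $0\le t\le x\le2-t$ consider
\[
    r(x,t):=k(x,t)+f(x,t)+\int_0^xk(x,s)f(s,t)\,ds .
\]
We have $\pa_x^2f=\pa_t^2f$ and $\pa_xf(0,t)=\pa_tf(x,0)=0$. By \eqref{eq:inter}
with $w=f(\cdot,t)$ and by the choice of $\phi$,
\[
    \pa_x^2r-\pa_t^2r=q(x)r,\qquad r(x,0)=\pa_tr(x,0)=0.
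\]
The triangle is the domain of determinacy of its base. D'Alembert's formula
gives $\max_x|r(x,t)|\le C\int_0^t\max_x|r(x,s)|\,ds$, and so $r\equiv0$.

For $x\le1$ this is~\eqref{eq:GLM}, so $\phi\in\Phi$ by Lemma~\ref{lem:GLM}.
Since $\phi(0)=0$, the equality $r(x,x)=0$ reads
$\frac12\si(x)+\phi(2x)+(k_x,f_x)=0$. That is, $S\phi=\si$.

\emph{Step 2: $m(k)$ is bounded in terms of $\|\si\|$ alone.} Keep $\si$ as in
Step~1. By~\eqref{eq:tr} and Plancherel's theorem,
\begin{equation}\label{eq:Pl}
    \|k_x\|^2=\frac2\pi\int_0^\infty|y_\si(x,\la)-\cos\la x|^2\,d\la .
\end{equation}
For $0\le\la\le1$, system~\eqref{eq:sys} and Gronwall's inequality give
$|y_\si|\le\exp(1+\|\si\|+\|\si\|^2)$. For $\la\ge1$ put
$D(x,\la):=e^{-i\la x}(y-iz/\la)-1$, with $y,z$ from~\eqref{eq:sys}. Then
$|y-\cos\la x|\le|D|$, $D(0,\la)=0$, and
\[
    \pa_xD=\si e^{-2i\la x}(1+\ov D)+i\la^{-1}\si^2e^{-i\la x}y .
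\]
Since $|y|\le1+|D|$, integration gives
\[
    |D(x,\la)|\le\Bigl|\int_0^x\si(s)e^{-2i\la s}ds\Bigr|+\frac{\|\si\|^2}\la
        +\int_0^x(|\si|+\si^2)(s)\,|D(s,\la)|\,ds .
\]
Take norms in $L_2(1,R)$ with respect to $\la$. The theorems of Plancherel and
Minkowski, followed by Gronwall's inequality, show that
\[
    \|D(x,\cdot)\|_{L_2(1,R)}
      \le\bigl(\sqrt\pi\|\si\|+\|\si\|^2\bigr)\exp\bigl(\|\si\|+\|\si\|^2\bigr).
\]
Letting $R\to\infty$ and using~\eqref{eq:Pl}, we see that $m(k)$ stays bounded
when $\|\si\|$ does.

\emph{Step 3: arbitrary $\si$.} Choose real $\si^j\in C_0^\infty(0,1)$ tending to
$\si$ in $L_2(0,1)$, and let $\phi^j$, $k^j$ be given by Step~1. By Step~2,
$m(k^j)\le M$ for some $M$ and all $j$. The lower bound in Lemma~\ref{lem:key}
shows that $\phi^j$ converges in $L_2(0,2)$ to some $\phi$. By
\eqref{eq:fbound} and~\eqref{eq:fact}, $I+F_\phi\ge(1+M)^{-2}I$, so
$\phi\in\Phi$. Let $k$ be its kernel. The upper bound in Lemma~\ref{lem:key},
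with $\max\{M,m(k)\}$ in place of $M$, gives $S\phi=\lim\si^j=\si$. Finally,
for every $x$,
\[
    k^j_x=-(I+F^j_x)^{-1}f^j_x\longrightarrow-(I+F_x)^{-1}f_x=k_x
\]
by~\eqref{eq:fbound}, so \eqref{eq:tr} passes to the limit.
\end{proof}

\begin{corollary}\label{cor:half}
Let $\si_0\in\Re L_2(0,\frac12)$. Relation~\eqref{eq:l0} has a unique solution
$l_0(x,\cdot)\in L_2(0,x)$, the function $\phi_0$ belongs to $\Re L_2(0,1)$, and
for every $\phi\in\Phi$
\begin{equation}\label{eq:half}
    S\phi=\si_0\ \text{ on }(0,\tfrac12)
    \quad\Longleftrightarrow\quad
    \phi=\phi_0\ \text{ on }(0,1).
\end{equation}
\end{corollary}

\begin{proof}
Extend $\si_0$ by zero to $(0,1)$ and write the extension as $S\ti\phi$. Let
$k,K,f,F$ correspond to $\ti\phi$. Fix $x\in(0,\frac12)$ and write $l_x$ for
$l_0(x,\cdot)$. By~\eqref{eq:tr}, relation~\eqref{eq:l0} says that the cosine
transform of $k_x+(I+K^*)l_x$ vanishes. Its only solution is therefore the real
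function $l_x=-(I+K^*)^{-1}k_x\in L_2(0,x)$. By \eqref{eq:form} and
\eqref{eq:GLM},
\[
    \|l_x\|^2=((I+F)k_x,k_x)=-(f_x,k_x).
\]
Comparing \eqref{eq:phi0} with~\eqref{eq:S}, we find that $\phi_0=\ti\phi$ on
$(0,1)$. Now \eqref{eq:half} is Lemma~\ref{lem:key} with $a=\frac12$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $\La\in\fL$. The functions $e_0:=1$ and $e_n:=\sqrt2\cos\pi nx$, $n\ge1$,
form an orthonormal basis of $L_2(0,1)$. For admissible $\al$ define an operator
$B_\al$ by
\[
    B_\al e_n:=u_n,\qquad u_n(x):=\sqrt{2\al_n}\cos\la_nx .
\]
We need two lemmata. Part~(a) of the first is the known Riesz basis property of
the cosines~\cite{HV}. We prove it by the classical device of moving finitely
many frequencies; cf.~\cite[Ch.~3]{Yo}.

\begin{lemma}\label{lem:cos}
Let $\al$ be admissible.
\begin{itemize}
\item[(a)] $B_\al-I$ is a Hilbert--Schmidt operator, and $B_\al$ is invertible.
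\item[(b)] The series~\eqref{eq:psi} converges in $L_2(0,2)$, and
$I+F_{\psi_\al}=B_\al B_\al^*$. In particular, $\psi_\al\in\Phi$.
\item[(c)] The restriction of $\psi_\al$ to $(0,1)$ determines $\al$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) As $|\cos\la_nx-\cos\pi nx|\le|\mu_n|$ on $(0,1)$, we have
$\sum\|u_n-e_n\|^2<\infty$, which is the first claim. By the Fredholm
alternative it remains to show that $B_\al^*g=0$ implies $g=0$. Choose $N$ with
$\sum_{n\ge N}\|u_n-e_n\|^2<1$. The system $\{e_n\}_{n<N}\cup\{u_n\}_{n\ge N}$ is
complete, being the image of $\{e_n\}$ under an operator at distance less than
$1$ from $I$.

The even function $G(\la):=\int_0^1g(x)\cos\la x\,dx$ vanishes at every $\la_n$.
Hence
\[
    G_1(\la):=G(\la)\prod_{n<N}\frac{\la^2-\pi^2n^2}{\la^2-\la_n^2}
\]
is even, entire of exponential type at most $1$, and square integrable on $\bR$.
By the Paley--Wiener theorem it is the cosine transform of some
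$g_1\in L_2(0,1)$. Since $G_1$ vanishes at $\pi n$ for $n<N$ and at $\la_n$ for
$n\ge N$, the function $g_1$ is orthogonal to the complete system above. Thus
$G_1=0$ and $g=0$.

(b) The $n$th term of the series is the real part of
\[
    (\al_n-1)e^{i\pi nx}+i\int_0^x\al_n\mu_ne^{i\mu_ns}e^{i\pi nx}\,ds .
\]
The functions $e^{i\pi nx}$ are orthogonal on $(0,2)$. By Minkowski's
inequality, the sum of these terms over a finite set $J$ has $L_2(0,2)$-norm at
most
\[
    \sqrt2\,\Bigl(\sum_{n\in J}(\al_n-1)^2\Bigr)^{1/2}
      +2\sqrt2\,\Bigl(\sum_{n\in J}\al_n^2\mu_n^2\Bigr)^{1/2}.
\]
So the series converges. If it is truncated at $n=N$, the corresponding kernel
$f$ is $\sum_{n\le N}[u_n(x)u_n(t)-e_n(x)e_n(t)]$. The operators with these
kernels tend to $F_{\psi_\al}$ by~\eqref{eq:fbound}, and they tend strongly to
$B_\al B_\al^*-I$.

(c) If $\psi_\al=\psi_{\ti\al}$ on $(0,1)$, then $B_\al$ annihilates
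$\sum(\al_n-\ti\al_n)(2\al_n)^{-1/2}e_n$. Hence $\al=\ti\al$ by~(a).
\end{proof}

\begin{lemma}\label{lem:onb}
Let $\phi\in\Phi$, $\si=S\phi$, and $w_n:=y_\si(\cdot,\la_n)$, and let $\al$ be
admissible. Then $\{\sqrt{2\al_n}\,w_n\}_{n\ge0}$ is an orthonormal basis of
$L_2(0,1)$ if and only if $\phi=\psi_\al$.
\end{lemma}

\begin{proof}
By~\eqref{eq:tr}, the invertible operator $V:=(I+K)B_\al$ sends $e_n$ to
$\sqrt{2\al_n}\,w_n$. These functions form an orthonormal basis exactly when
$VV^*=I$, that is, when $(I+K)(I+F_{\psi_\al})(I+K^*)=I$. By~\eqref{eq:fact}
this is equivalent to $F_\theta=0$, where $\theta:=\phi-\psi_\al$.

The equality $F_\theta=0$ means that $\theta(u)+\theta(v)=0$ for almost all
$u,v>0$ with $u+v<2$. Taking $u,v<1$, we see that on $(0,1)$ the function
$\theta$ is a constant equal to its own negative. So $\theta=0$ on $(0,1)$, and
taking $v$ small gives $\theta=0$ on $(0,2)$.
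\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) \emph{Necessity.} Let $(\si,h)$ be a solution, and write $\si=S\phi$ by
Theorem~\ref{thm:S}. The eigenfunctions $w_n=y_\si(\cdot,\la_n)$ of $T_{\si,h}$
form an orthogonal basis. Put $\al_n:=(2\|w_n\|^2)^{-1}$, and let $B_{\mathbf 1}$
correspond to the constant sequence $1$. The operator $(I+K)B_{\mathbf 1}-I$ is
Hilbert--Schmidt and sends $e_n$ to $\sqrt2\,w_n-e_n$. Therefore the numbers
\[
    |\al_n^{-1/2}-1|\le\|\sqrt2\,w_n-e_n\|
\]
are square summable, and $\al$ is admissible. Lemma~\ref{lem:onb} gives
$\phi=\psi_\al$. By~\eqref{eq:half}, $\phi_0=\psi_\al$ on $(0,1)$, so
$\phi_0\in\Pi_\La$.

\emph{Sufficiency.} Let $\phi_0=\psi_\al$ on $(0,1)$ with $\al$ admissible. Since
$\psi_\al\in\Phi$, we may put $\si:=S\psi_\al$. By~\eqref{eq:half}, $\si$ extends
$\si_0$. By Lemma~\ref{lem:onb}, the functions $w_n=y_\si(\cdot,\la_n)$ form an
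orthogonal basis.

Formula~\eqref{eq:tr} and the Riemann--Lebesgue lemma give
$w_n(1)=(-1)^n+o(1)$. Fix $p$ with $w_p(1)\ne0$ and put
$h:=w_p^{[1]}(1)/w_p(1)\in\bR$. It follows from~\eqref{eq:sys} that
$(w_nw_p^{[1]}-w_n^{[1]}w_p)'=(\la_n^2-\la_p^2)w_nw_p$. Hence, for all $n$,
\[
    0=(\la_n^2-\la_p^2)(w_n,w_p)=w_p(1)\bigl[hw_n(1)-w_n^{[1]}(1)\bigr].
\]
So every $w_n$ is an eigenfunction of $T_{\si,h}$ with eigenvalue $\la_n^2$. As
the $w_n$ are complete, there is no other spectrum.

(ii) The proof of necessity shows that any solution has $\si=S\psi_\al$ with
$\al$ admissible and $\psi_\al=\phi_0$ on $(0,1)$. By Lemma~\ref{lem:cos}(c) this
determines $\al$, and hence $\si$. The numbers $w_0(1)$ and $w_0^{[1]}(1)$ do not
both vanish, so the condition $w_0^{[1]}(1)=hw_0(1)$ determines $h$.
\end{proof}

The proof is constructive: one finds $\al$ by expanding $\phi_0$ as
in~\eqref{eq:psi}, uses the same series on $(0,2)$, and applies~\eqref{eq:S}. We
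illustrate this with the example from~\cite[Section~4]{HM}.

\begin{example}
Let $\la_n=\pi n$ and $\phi_0\equiv-\ga/2$ with $\ga\in\bR$. The coefficients
in~\eqref{eq:psi} are $\al_0=(1-\ga)/2$ and $\al_n=1$ for $n\ge1$, so
$\phi_0\in\Pi_\La$ exactly when $\ga<1$. In that case $f\equiv-\ga$, the solution
of~\eqref{eq:GLM} is $k(x,t)=\ga/(1-\ga x)$ for $t<x$, and \eqref{eq:S} gives
\[
    \si(x)=\ga+\frac{2\ga^2x}{1-\ga x}=\frac{2\ga}{1-\ga x}-\ga ,
\]
in agreement with~\cite{HM}.
\end{example}

\end{document}
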